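\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\eb}{\mathsf{b}}
\newcommand{\er}{\mathsf{r}}
\newcommand{\et}{\mathsf{t}}
\newcommand{\el}{\mathsf{l}}

\title{On-site and order-two Clifford electric-magnetic duality\\
in Abelian stabilizer models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The electric-magnetic (EM) duality of an Abelian quantum double is a $\Z_2$ symmetry of its anyons. For the $\Z_N$ toric code on $N$-dimensional qudits, it is known to have an order-two Clifford realization exactly when $N$ is odd. We solve the realization problem over all topological Pauli stabilizer models, for every finite Abelian gauge group and every EM duality. For $\Z_N$, an order-two Clifford realization exists if and only if $N$ is a power of $4$ times an odd number. An on-site realization, Clifford or not, exists if and only if $N$ is a perfect square. We also determine the qudit dimensions that are needed. More generally, a group of anyon permutations can be induced by on-site unitaries in a stabilizer model if and only if it preserves a Lagrangian subgroup. The obstructions do not assume translation invariance, and in all remaining cases explicit lattice models are given.
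\end{abstract}

\section{Introduction}

A duality of a topological phase is a statement about anyons, and it need not come from a simple operation on the lattice. The basic example is the electric-magnetic (EM) duality of Kitaev's quantum double model $D(G)$ for a finite Abelian group $G$ \cite{Kitaev}. Jia, Kaszlikowski and Tan \cite{JKT} studied the corresponding $\Z_2$ symmetry enriched topological (SET) phase and its boundaries. They realized the duality in a Pauli stabilizer model in two ways: by dislocations, as in \cite{Bombin,KK}, and by a Fourier transform that takes the lattice to its dual. Neither is an internal $\Z_2$ symmetry of a fixed lattice model.

Internal realizations are known, but each gives something up. Symmetry enriched string-nets make the duality on-site \cite{HBFL,CGJQ}, and they are not stabilizer models. The toric code has a Clifford circuit exchanging $e$ and $m$, and it has order four \cite{BCHKTZ,SZJL}. It can be corrected to order two by non-Clifford gates \cite{SZJL,TLE}. Kobayashi \cite{Kobayashi} ruled out an order-two Clifford realization under a periodicity assumption. Takahashi, Li and Yoshida \cite{TLY} removed that assumption, and showed that the $\Z_N$ toric code has such a realization exactly when $N$ is odd. These no-go theorems concern one Hamiltonian on $N$-dimensional qudits. The restriction matters, since larger composite qudits are known to extend the reach of stabilizer models \cite{Ellison}.

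In this work, we allow every topological stabilizer model with the anyons of $D(G)$, on qudits of arbitrary and mixed dimensions, and we obtain necessary and sufficient conditions. For $G=\Z_N$ they are as follows.
\begin{itemize}
\item An order-two Clifford EM duality exists if and only if $N=4^kn$ with $k\ge0$ and $n$ odd. For such $N$, the qudit dimensions can be chosen to divide $d$ if and only if $N\mid d$ (for odd $N$) or $2N\mid d$ (for even $N$).
\item An on-site EM duality, with arbitrary unitary gates, exists if and only if $N$ is a perfect square. It can then be chosen to be Clifford and of order two.
\end{itemize}
Thus the obstruction of \cite{TLY} disappears on larger qudits for $N=4,12,16,20,\dots$. For $N=2,6,8,10,\dots$ it holds in every stabilizer model. The second statement is part of a general result: the on-site symmetries of a stabilizer model always preserve a Lagrangian subgroup of anyons, and there is no other constraint on the permutations they induce. This strengthens the theorem of Ruba and Yang \cite{RY2} that a translation-invariant model has a Lagrangian subgroup.

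In Sec.~\ref{sec:model}, we review stabilizer models and prepare the ribbon operators of the quantum double. In Sec.~\ref{sec:alg}, we discuss EM duality algebraically and state the two main theorems. The obstructions are proved in Sec.~\ref{sec:obs}, and the lattice models are constructed in Sec.~\ref{sec:lattice}.

\section{Stabilizer models for Abelian topological order}
\label{sec:model}

Phases are written additively in $\QZ$, and $\hat B=\mathrm{Hom}(B,\QZ)$. We work on the infinite plane.

\subsection{General Pauli model}

Each site $v\in\Z^2$ carries finitely many qudits. Their Pauli operators modulo phases form a finite Abelian group $P_v$ with a nondegenerate alternating commutator form $\omega$. Every finite Abelian group with such a form arises in this way. We call $P=\bigoplus_vP_v$ a \emph{Pauli group}. The qudit dimensions all divide $d$ if and only if $dP=0$. We also use infinite operators, which are elements of $\prod_vP_v$.

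A \emph{model} is a subgroup $S\subset P$ with $\omega(S,S)=0$, given by generators of bounded diameter. We lift $S$ to a commuting group of operators. The Hamiltonian is minus the sum of the projectors onto the $+1$ eigenspaces of the generators. A \emph{syndrome} is an element $\mu\in\hat S$. It is \emph{finite} if it vanishes on all but finitely many generators. An operator $p$, finite or not, has the syndrome $\partial p=\omega(p,\cdot)|_S$, and it is \emph{closed} if $\partial p=0$.

A \emph{cone} is a closed sector with rational edge directions and angle strictly between $0$ and $\pi$. Let $P_C$ be the group of operators supported within a bounded distance of the cone $C$.

\begin{definition}\label{def:top}
A model is topological if the following hold for every cone $C$.
\begin{itemize}
\item[(T1)] Every closed element of $P$ lies in $S$. Every closed element of $P_C$ is a locally finite sum of multiples of generators lying within a bounded distance of $C$.
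\item[(T2)] Every finite syndrome equals $\partial p$ for some $p\in P_C$, called a string for it.
\item[(T3)] The anyon group $A=\{\text{finite syndromes}\}/\partial P$ is finite, and the braiding $b$ in Eq.~\eqref{eq:b} is nondegenerate.
\end{itemize}
\end{definition}

For a translation-invariant model, (T1) and (T2) follow from $S^\perp=S$ and the finiteness of $A$; see Appendix~\ref{app}.

We fix the following cones with a common apex, chosen so that no site lies on an edge. Three cones $\Sigma_1,\Sigma_2,\Sigma_3$, of angle about $2\pi/3$, tile the plane in counterclockwise order. The cone $C_i$ is a narrow cone around the bisector of $\Sigma_i$. For a cyclic permutation $(i,j,k)$ of $(1,2,3)$, the cone $F_i$ is spanned by $C_j$ and $C_k$. It meets $\Sigma_i$ only at the apex, and every direction is interior to some $F_i$.

The topological spin is given by the T-junction formula \cite{LW,Haah,RY1}. If $p_i\in P_{C_i}$ are strings for the same syndrome of class $a$, then
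\begin{equation}
\theta(a)=T(p):=\omega(p_1,p_2)+\omega(p_2,p_3)+\omega(p_3,p_1).
\end{equation}
Adding one finite operator to all three strings does not change $T$. Adding a closed $w\in P_{C_i}$ to $p_i$ changes $T$ by $\omega(w,p_j-p_k)$, which vanishes by (T1). Hence $\theta$ is a well-defined quadratic form on $A$. For the same reason it does not change when the three cones are moved without meeting. The braiding is
\begin{equation}\label{eq:b}
b(a',a)=\theta(a'+a)-\theta(a')-\theta(a)=\sum_i\omega(p_i',p_j-p_k).
\end{equation}
A subgroup $L\subset A$ is \emph{Lagrangian} if $\theta|_L=0$ and $L^\perp=L$. Such subgroups are the condensates of gapped boundaries \cite{KS}.

\subsection{Quantum double model}

Let $B$ be a finite Abelian group. On $A_B=B\oplus\hat B$ define
\[
\lambda\big((x,\xi),(x',\xi')\big)=\xi(x'),\qquad b(a,a')=\lambda(a,a')+\lambda(a',a).
\]
Let $C^n(M)$ denote the finitely supported $M$-valued cochains of the square lattice, with edges pointing right and up. Write $c_\eb,c_\er,c_\et,c_\el$ for the values of a $1$-cochain on the bottom, right, top and left edges of a face $f$. Then $\delta c_f=c_\eb+c_\er-c_\et-c_\el$. The kernel of $\delta$ on $C^1$ is $\delta C^0$, and its image consists of the $2$-cochains with total sum zero.

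Kitaev's model $D(B)$ is $P=C^1(A_B)$ and $S=\delta C^0(A_B)$, with
\begin{equation}\label{eq:omega}
\omega(c,c')=\sum_f\big[\lambda(c_\eb,c'_\er)-\lambda(c_\el,c'_\et)-\lambda(c'_\eb,c_\er)+\lambda(c'_\el,c_\et)\big].
\end{equation}
Here a site is a face together with the qudits on its right and top edges. The $B$-components of $c_\er,c_\et$ are their $X$-exponents, and the $\hat B$-components of $c_\eb,-c_\el$ are their $Z$-exponents.

For $y\in C^2(A_B)$, move the $B$-component of each $y_f$ to the north-east corner of $f$ and the $\hat B$-component to the south-west corner. Call the resulting $0$-cochain $y'$ and put $s(y)=-\delta y'$. Then $s$ is a bijection onto $S$, and summation by parts gives
\begin{equation}\label{eq:s}
\omega(s(y),c)=\sum_fb(y_f,\delta c_f).
\end{equation}
So $S^\perp=S$, and the anyon group is $A_B$. A string for $a\in A_B$ is $a\gamma$, where $\gamma$ is an integer cochain along a half-infinite dual path and $\delta\gamma$ is the indicator of a face $f_0$. For three paths running right, up and left, only the face $f_0$ contributes to $T$, and one finds $\theta(a)=\lambda(a,a)$.

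\vspace{1em}
\emph{Dressed ribbon operators.} ---
Put $w=c_\el+c_\et\in C^2(A_B)$, and let $k(x,\xi)=(0,\xi)$, so that $b(ka,a')=\lambda(a,a')$. We dress $c$ by stabilizers:
\[
\tilde c=c-s(kw),\qquad \delta\tilde c=\delta c .
\]

\begin{proposition}\label{prop:ribbon}
(a) For $y\in C^0(A_B)$ we have $\widetilde{\delta y}=-s(y^{\rm NE})$, where $y^{\rm NE}_f$ is the value of $y$ at the north-east corner of $f$.

(b) If the values of $c$ are $b$-orthogonal to the values of $c'$, then $\omega(\tilde c,\tilde c')=\sum_f\lambda(\delta c_f,\delta c'_f)$.

(c) Suppose $c,c'$ take values in a subgroup on which $\lambda$ is symmetric. Identify $c$ with the pair $(c_\eb,c_\el)$, and let $z_1,z_2$ be the shifts with $c_\er=z_1c_\el$ and $c_\et=z_2c_\eb$. Then $\omega(\tilde c,\tilde c')=\sum\lambda(c,\Xi c')$, where
\[
\Xi=\begin{pmatrix}z_2-z_2^{-1}&1+z_1+z_2^{-1}-z_1z_2^{-1}\\
-1-z_1^{-1}-z_2+z_1^{-1}z_2&z_1^{-1}-z_1\end{pmatrix},\qquad \det\Xi=4 .
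\]
\end{proposition}

\begin{proof}
For $y=(x,\xi)$ we have $\delta y=-s(x^{\rm NE},\xi^{\rm SW})$ and $kw=(0,\xi^{\rm NE}-\xi^{\rm SW})$. This gives (a).

Put $u=c_\eb+c_\er$, so that $\delta c=u-w$. By Eq.~\eqref{eq:s},
\begin{equation}\label{eq:dress}
\omega(\tilde c,\tilde c')=\omega(c,c')-\sum_f\lambda(w,u'-w')+\sum_f\lambda(w',u-w).
\end{equation}
In case (b), $\lambda$ changes sign when a primed and an unprimed argument are exchanged. Therefore $\omega(c,c')=\sum_f[\lambda(u,u')-\lambda(w,w')]$, because the terms that pair an edge with itself cancel between neighbouring faces. Then Eq.~\eqref{eq:dress} equals $\sum_f\lambda(u-w,u'-w')$.

In case (c), write $\mathsf{e}\wedge\mathsf{e}'$ for $\lambda(c_{\mathsf{e}},c'_{\mathsf{e}'})-\lambda(c_{\mathsf{e}'},c'_{\mathsf{e}})$. Then Eq.~\eqref{eq:dress} equals $\sum_f[\eb\wedge\er+\et\wedge\el+(\eb+\er)\wedge(\et+\el)]$, whose matrix is $\Xi$. The product of the off-diagonal entries is $-4-(z_1-z_1^{-1})(z_2-z_2^{-1})$, which gives the determinant.
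\end{proof}

\section{Algebraic theory of EM duality symmetry}
\label{sec:alg}

\subsection{Symmetry of a stabilizer model}

Since $S^\perp=S$, every syndrome $\mu$ determines a unique state $\Phi_\mu$ of the quasi-local algebra in which the stabilizers have eigenvalues $e^{2\pi i\mu}$. This state is pure. Its GNS space has a basis of joint eigenvectors labelled by $\mu+\partial P$. Thus the elements of $A$ label inequivalent sectors.

\begin{definition}
A symmetry is an automorphism $\alpha$ of the quasi-local algebra that preserves the ground state $\Phi_0$, and such that $\alpha^{\pm1}$ spread supports by a bounded distance. It is on-site if $\alpha=\bigotimes_v\mathrm{Ad}\,u_v$ for arbitrary unitaries $u_v$. It is Clifford if it maps Pauli operators to Pauli operators. It is an involution if $\alpha^2=\mathrm{id}$.
\end{definition}

Every symmetry permutes the anyons. Indeed, for finite $\mu$, applying (T2) to two disjoint cones shows that $\Phi_\mu$ agrees with $\Phi_0$ on all distant balls of any fixed radius. So the pure state $\Phi_\mu\circ\alpha^{-1}$ satisfies all but finitely many generators. Projecting its GNS vector onto a joint eigenspace of the others gives a state $\Phi_\nu$ in the same sector. The \emph{induced permutation} is $\rho[\mu]=[\nu]$. A Clifford symmetry acts on $P$ by an automorphism $U$ that preserves $\omega$ and $S$. It takes strings for $a$ to strings for $\rho a$.

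\subsection{EM duality and invariant Lagrangian subgroups}

An EM duality of $D(G)$ is an involution of $G\oplus\hat G$ that preserves $\theta$ and exchanges the two summands. It amounts to a nondegenerate symmetric bilinear form $\chi$ on $G$. Identifying $\hat G$ with $G$ through $\chi$, we have
\[
A=G\oplus G,\qquad\theta(g,h)=\chi(g,h),\qquad\rho_\chi(g,h)=(h,g).
\]
The duality of \cite{JKT} is $G=\Z_N$ with $\chi(g,h)=gh/N$. We call $\chi$ \emph{metabolic} if $H=H^\perp$ for some subgroup $H\subset G$. By \cite{GNN}, this is the condition for the Tambara-Yamagami categories of $(G,\chi)$ to be group-theoretical. The next facts are standard (cf.\ \cite{GNN}), and we include the short proof.

\begin{proposition}\label{prop:meta}
The duality $\rho_\chi$ preserves a Lagrangian subgroup if and only if $\chi$ is metabolic. If $G$ is cyclic or a $2$-group, this holds if and only if $|G|$ is a square.
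\end{proposition}

\begin{proof}
If $H=H^\perp$, then $H\oplus H$ is an invariant Lagrangian subgroup, and $|G|=|H|^2$. Conversely, let $L$ be an invariant Lagrangian subgroup and put $H=\{g+h:(g,h)\in L\}$. Then $H^\perp=\{g:(g,g)\in L\}$. So $H\subset H^\perp$, and $\chi(g,g)=0$ on $H^\perp$. Hence a maximal subgroup $H'\supset H$ with $\chi(H',H')=0$ equals its orthogonal complement.

For $G=\Z_{n^2}$ take $H=nG$. For a $2$-group, take $H$ maximal with $\chi(H,H)=0$. Then $G'=H^\perp/H$ has no nonzero element with $\chi(g,g)=0$. If $G'$ had exponent $2^n\ge4$, the subgroup $2^{n-1}G'$ would contain one. So $2G'=0$, and $g\mapsto\chi(g,g)$ embeds $G'$ in $\frac12\Z/\Z$. Since $|G|=|H|^2|G'|$, we get $G'=0$ when $|G|$ is a square.
\end{proof}

\subsection{Classification of the realizations}

\begin{theorem}\label{thm:onsite}
(a) Every topological model has a Lagrangian subgroup that is preserved by all of its on-site symmetries.

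(b) Let $\theta$ be a nondegenerate quadratic form on a finite Abelian group $A$, with a Lagrangian subgroup $L$. There is a translation-invariant topological model with anyons $(A,\theta)$ in which every isometry preserving $L$ is induced by an on-site Clifford symmetry.
\end{theorem}

\begin{theorem}\label{thm:em}
Let $\rho_\chi$ be an EM duality of $D(G)$ and let $d\ge1$. Consider the condition
\begin{equation}\label{eq:level}
dG=0\quad\text{and}\quad\chi(g,g)\in2\cdot\big(\tfrac1d\Z/\Z\big)\ \text{ for all }g\in G,
\end{equation}
which always holds when $d$ is twice the exponent of $G$. Among topological models with the anyons of $D(G)$ and with qudit dimensions dividing $d$:

(a) some model has a Clifford involution inducing $\rho_\chi$ if and only if \eqref{eq:level} holds and the Sylow $2$-subgroup of $G$ has square order;

(b) some model has an on-site Clifford involution inducing $\rho_\chi$ if and only if \eqref{eq:level} holds and $\chi$ is metabolic.

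In both cases the model and the involution can be chosen translation invariant. If $\chi$ is not metabolic, then no on-site symmetry of any topological model induces $\rho_\chi$.
\end{theorem}

The statements in the introduction are the case $G=\Z_N$.

\section{Two obstructions from gapped boundaries}
\label{sec:obs}

\subsection{Anyons at a triple junction}

We look for the syndromes that can be created inside each of three disjoint regions. For a finite system, this group counts the GHZ states shared by the regions \cite{BFG}; GHZ correlations at a junction of a topological state also appear in \cite{Chiral}. We show that, for a suitable partition, these syndromes supply a Lagrangian subgroup.

For later use we include auxiliary qudits. Let $(P,S)$ be topological. Let $P'$ be a second Pauli group with a subgroup $I=\bigoplus_vI_v$ such that $\omega(I,I)=0$. Suppose that $P\oplus P'$ is identified with a Pauli group $\bP$ by an isomorphism that preserves $\omega$ and has bounded spread in both directions. Put $\bS=S\oplus I$. Supports are measured in $\bP$, and $\bS(X)$ denotes the elements of $\bS$ supported in $X$. A finite syndrome of $\bS$ has a class in $A$, obtained by restriction to $S$.

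Property (T2) holds for $\bS$. By (T1), a closed element of $\bP_C$ is a locally finite sum of closed operators of bounded diameter lying within a bounded distance of $C$.

\begin{proposition}\label{prop:junction}
There is a partition $\Z^2=X_1\sqcup X_2\sqcup X_3$ with the following properties. The group
\[
\cF=\{\mu\in\hat{\bS}:\ \mu\text{ vanishes on }\bS(X_1^c)+\bS(X_2^c)+\bS(X_3^c)\}
\]
consists of finite syndromes. If $L$ is its image in $A$, then

(a) every $\mu\in\cF$ has, for each $i$, a string in $\bP_{C_i}$ supported in $X_i$;

(b) $L^\perp\subset L$, and $\theta$ vanishes on $L^\perp$.
\end{proposition}

\begin{proof}
\emph{Choice of the partition.} Let $\cE$ be the group of syndromes that vanish on every generator supported inside one of the $F_i$. This covers all but finitely many generators, so $\cE$ is a finite group of finite syndromes. Call a partition admissible if each $X_i$ misses $F_i$ and differs from $\Sigma_i$ in finitely many sites. For such a partition $\cF\subset\cE$. Let $\cE_i\subset\cE$ consist of the syndromes that have a string in $\bP_{C_i}$ supported in $X_i$. We choose an admissible partition that maximizes $\sum_i|\cE_i|$.

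\emph{Proof of (a).} Let $\mu\in\cF$, and take $i=1$ for definiteness. The syndrome $\mu$ vanishes on the kernel of the restriction of $\bS$ to $X_1$. So it defines a character of the image, which extends to all finite operators on $X_1$. Hence $\mu=\partial p$ for a possibly infinite $p$ supported in $X_1$.

Take also a string $p^0\in\bP_{C_1}$ for $\mu$. Write $p-p^0=\sum_nw_n$, with the $w_n$ closed, of bounded diameter, and within a bounded distance of $\Sigma_1$. Let $D_R$ be the disk of radius $R$ about the apex, and set
\[
p^R=p^0+\sum_{w_n\text{ meets }D_R}w_n=p-\sum_{w_n\text{ misses }D_R}w_n .
\]
This is a string in $\bP_{C_1}$ for $\mu$. Let $W=\operatorname{supp}p^R\setminus X_1$. By the first expression, $W$ is finite. By the second, it lies outside $D_R$ and within a distance of $\Sigma_1$ that is independent of $R$.

Fix one string witnessing each element of $\cE_2$ and of $\cE_3$. For large $R$, the set $W$ misses these strings and misses $F_1$. Transferring $W$ to $X_1$ then gives an admissible partition in which no $\cE_i$ has lost an element and $\cE_1$ contains $\mu$. By maximality, $\mu$ was already in $\cE_1$.

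\emph{Proof of (b).} Let $a\in L^\perp$, and let $p_i\in P_{C_i}$ be strings for one syndrome of class $a$, with no $P'$-component. By (T1), $p_j-p_k$ is a sum of multiples of generators of $S$ near $F_i$. Only finitely many terms meet $X_i$. Let $t_i\in S$ be their sum, so that $p_j-p_k-t_i$ vanishes on $X_i$.

Let $\mu'\in\cF$, with strings $\bp'_i$ as in (a). Then
\[
\mu'(t_1+t_2+t_3)=\sum_i\omega(\bp_i',t_i)=\sum_i\omega(\bp'_i,p_j-p_k)=b([\mu'],a)=0 .
\]
Characters separate the points of an Abelian group, so $\sum_it_i=\sum_is_i$ for some $s_i\in\bS(X_i^c)$. We can therefore choose $y_i\in\bS$ with $y_j-y_k=s_i-t_i$.

The strings $p_j+y_j$ and $p_k+y_k$ now agree on $X_i$, where they have finite support. Let $l$ be the finite operator equal to this common value on each $X_i$. Then $p_i+y_i-l$ is supported in $X_i$. These three operators have a common syndrome. It has class $a$, and it lies in $\cF$ because of their supports. Thus $a\in L$. Adding the $y_i$ and subtracting $l$ does not change $T$, and the new supports are disjoint. Thus $\theta(a)=0$.
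\end{proof}

\subsection{Obstruction I: on-site symmetry}

\begin{proof}[Proof of Theorem~\ref{thm:onsite}(a)]
Apply Proposition~\ref{prop:junction} with $P'=0$. By part (a), each $a\in L$ has three strings with disjoint supports, so $\theta|_L=0$ and $L\subset L^\perp$. By part (b), $L$ is Lagrangian.

Let $\alpha$ be an on-site symmetry and let $\mu\in\cF$. Since $\mu$ is created inside $X_i$, the state $\Phi_\mu$ agrees with $\Phi_0$ on the whole operator algebra of $X_i^c$. The automorphism $\alpha$ preserves this algebra and $\Phi_0$, so the same is true of $\Phi_\mu\circ\alpha^{-1}$. Its GNS vector is therefore fixed by all three groups $S(X_i^c)$. So is the projected vector that defines $\Phi_\nu$. Hence $\nu\in\cF$ and $\rho[\mu]\in L$.
\end{proof}

\subsection{Obstruction II: Clifford involutions}

If $U$ is an involution of bounded spread that preserves $\omega$, then $\omega(Up,p')=\omega(p,Up')$ and $(1+U)^2=2(1+U)$. Therefore
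\begin{equation}\label{eq:twice}
T\big((1+U)p\big)=2\sum_i\omega\big(p_i,(1+U)p_{j}\big).
\end{equation}
On qubits this forces $\theta(a+\rho a)=0$, which is the planar form of the obstruction in \cite{TLY}. On larger qudits the right side need not vanish. We recover an obstruction by making the involution on-site, at the price of auxiliary qudits whose unconstrained part consists of qubits only.

\begin{proposition}\label{prop:invol}
Let a Clifford involution of a topological model induce $\rho$.

(a) If $dP=0$, then $dA=0$ and $\theta(a+\rho a)\in2\cdot(\frac1d\Z/\Z)$ for all $a\in A$.

(b) The $2$-primary part of $A$ has a $\rho$-invariant Lagrangian subgroup.
\end{proposition}

\begin{proof}
Part (a) follows from $dS=0$ and Eq.~\eqref{eq:twice}. For (b), the groups $P$, $S$, $A$ and the map $U$ split into primary parts, so we may assume that $P$ is $2$-primary.

\emph{Step 1: an on-site involution.} Let $E=P\oplus P$, let $\tau$ exchange the summands, and put $\pi(e^1,e^2)=e^1+Ue^2$. Then $\pi\tau=U\pi$. Let $E^*=\bigoplus_v\hat E_v$, and define a form on $\bP=E\oplus E^*$ by
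\[
\omega_{\bP}\big((e,\varphi),(e',\varphi')\big)=\sum_v\omega(\pi e_v,\pi e'_v)+\varphi(e')-\varphi'(e).
\]
It is alternating, nondegenerate and a sum over sites. So $\bP$ is a Pauli group. The involution $\tau(e,\varphi)=(\tau e,\varphi\circ\tau)$ acts site by site and preserves the form.

Order the sites totally and put $\kappa(e,e')=\sum_{v<v'}\omega(\pi e_v,\pi e'_{v'})$. This form has finite range and is $\tau$-invariant. Moreover,
\[
\omega(\pi e,\pi e')=\sum_v\omega(\pi e_v,\pi e'_v)+\kappa(e,e')-\kappa(e',e).
\]
Define coordinates $(p,\bar p,h,\eta)\in P\oplus P\oplus P\oplus P^*$ on $\bP$ by
\[
\varphi(e')-\kappa(e,e')=\omega(\bar p,\pi e')+\eta(e'^{\,2})\ \text{ for all }e',\qquad p=\pi e+\bar p,\qquad h=e^2 .
\]
The map $e'\mapsto(\pi e',e'^{\,2})$ is invertible, so this change of coordinates is bijective, with bounded spread in both directions. Substitution gives
\begin{align}
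\omega_{\bP}&=\omega(p,p')-\omega(\bar p,\bar p')+\eta(h')-\eta'(h),\\
\tau(p,\bar p,h,0)&=(Up,\;U\bar p,\;p-\bar p-Uh,\;0).\label{eq:tau}
\end{align}
Thus $\bP=P\oplus P'$, where $P'$ has the coordinates $(\bar p,h,\eta)$.

\emph{Step 2: constraining $P'$ down to qubits.} The subgroup $I_0=\sum_{n\ge0}(2^nP\cap\ker2^n)$ is a sum over sites and is preserved by every automorphism of $P$. On a qudit of dimension $2^m$, it consists of the multiples of $2^{\lceil m/2\rceil}$, and $I_0^\perp$ consists of the multiples of $2^{\lfloor m/2\rfloor}$. Put
\[
I=\{(\bar p,h,0):\bar p\in I_0,\ h\in P\},\qquad \bS=S\oplus I .
\]
Then $\omega(I,I)=0$, and $Q=\bS^\perp/\bS=I^\perp/I$ is a Pauli group with $2Q=0$.

By Eq.~\eqref{eq:tau}, $\tau$ preserves $\bS$ and induces $\rho$ on $A$. It also induces an involution $\bar\tau$ of $Q$, which has bounded spread and preserves the form. Take $X_i$, $\cF$ and $L$ from Proposition~\ref{prop:junction}. Since $\tau$ acts site by site, it preserves $\cF$. Hence $\rho L=L$.

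\emph{Step 3: $\theta(a+\rho a)=0$ for $a\in L$.} Consider any three strings $\bp_i\in\bP_{C_i}$ for one syndrome of class $a$. Their $P'$-components have the same finite syndrome on $I$. After subtracting a common finite operator they commute with $I$, and so define elements $q_i\in Q_{C_i}$. We have
\begin{equation}\label{eq:split}
T(\bp)=\theta(a)+T(q),
\end{equation}
and $q_i-q_j$ is the image of the closed operator $\bp_i-\bp_j$.

Let $r_i\in Q_{C_i}$ be obtained in the same way from the strings $(1+\tau)\bp_i$. Then $r_i-r_j=(1+\bar\tau)(q_i-q_j)$. So $r_i-(1+\bar\tau)q_i$ is independent of $i$, and is therefore finite. It follows that $T(r)=T((1+\bar\tau)q)$, which is zero by Eq.~\eqref{eq:twice} and $2Q=0$.

For $a\in L$ we may take $\bp_i$ supported in $X_i$. Then $(1+\tau)\bp_i$ is also supported in $X_i$, so $T((1+\tau)\bp)=0$. Equation~\eqref{eq:split} for these strings gives $\theta(a+\rho a)=0$.

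\emph{Step 4: the Lagrangian subgroup.} By Step 3 and Proposition~\ref{prop:junction}(b), $\theta$ vanishes on $M=L^\perp+(1+\rho)L$. Let $L_1$ be any Lagrangian subgroup; one exists by Theorem~\ref{thm:onsite}(a). Then $L_0=M+(L_1\cap M^\perp)$ is Lagrangian, since $L_0^\perp=M^\perp\cap(L_1+M)=L_0$. Also $L_0\subset M^\perp\subset L$. So for $a\in L_0$ we have $\rho a=(1+\rho)a-a\in L_0$.
\end{proof}

\section{Lattice realization of EM duality}
\label{sec:lattice}

Our on-site models are built in two stages. We first condense a subgroup of anyons in a larger quantum double. Bosonic condensation in stabilizer models is due to \cite{Ellison}, and condensation of fermions with Majorana modes to \cite{SWTC}. We need a version that is natural in its data and that controls the qudit dimensions. We then double the result into a self-dual CSS model, extending the doubling of Majorana codes in \cite{BTL}.

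\vspace{1em}
\emph{The condensed model.} ---
Let $J\subset A_B$ satisfy $b(J,J)=0$, so that $\lambda$ is skew-symmetric on $J$. The subgroup $J$ may contain fermions. On $\Gamma=C^1(A_B)\oplus C^2(J)\oplus C^2(\hat J)$ define
\[
\beta\big((c,j,\eta),(c',j',\eta')\big)=\omega(c,c')+\sum_f\big[\eta_f(j'_f)-\eta'_f(j_f)-\lambda(j_f,j'_f)\big].
\]
This form is a sum over sites, nondegenerate and skew-symmetric. It is alternating if $\lambda(j,j)=0$ on $J$. Let $S_J\subset\Gamma$ be generated by the Gauss operators and hopping operators
\[
\sG(y)=\big(s(y),\,0,\,-b(y,\cdot)|_J\big),\quad y\in C^2(A_B);\qquad
\sH(c)=(\tilde c,\,\delta c,\,0),\quad c\in C^1(J).
\]
As local generators we take $y$ on one face and $c$ on one edge. Syndromes and $T$ are defined as before, using $\beta$.

\begin{proposition}\label{prop:cond}
We have $S_J^\perp=S_J$, and the group of finite syndromes modulo $\partial\Gamma$ is $J^\perp/J$. The class of $a\in J^\perp$ is created by $(\widetilde{a\gamma},0,0)$. The syndrome of this string depends only on $a$ and the endpoint $f_0$, and three such strings have $T=\lambda(a,a)$.
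\end{proposition}

\begin{proof}
Equation~\eqref{eq:s} gives
\begin{equation}\label{eq:gauss}
\beta\big(\sG(y),(c,j,\eta)\big)=\sum_fb(y_f,\delta c_f-j_f).
\end{equation}
Together with Proposition~\ref{prop:ribbon}(b), this shows $\beta(S_J,S_J)=0$. Let $(c,j,\eta)\in S_J^\perp$. Then $j=\delta c$ has total sum zero, so $j=\delta c'$ with $c'\in C^1(J)$. Subtracting $\sH(c')$ and a suitable $\sG(y)$ leaves an element $(0,0,\eta')$. Orthogonality to the hopping operators makes $\eta'$ constant, hence zero. Thus $S_J^\perp=S_J$.

By Proposition~\ref{prop:ribbon}(a), the generators satisfy
\begin{equation}\label{eq:rel}
\sH(\delta y)=-\sG(y^{\rm NE}),\qquad y\in C^0(J).
\end{equation}
For a finite syndrome $\mu$, define $m\in C^2(A_B)$ by $\mu(\sG(y))=-\sum_fb(y_f,m_f)$, and put $|m|=\sum_fm_f$. Take $y$ in Eq.~\eqref{eq:rel} to be constant on a large box and zero outside it. Then $\mu(\sH(\delta y))=0$, which shows $|m|\in J^\perp$. If $\mu\in\partial\Gamma$, then $|m|\in J$ by Eq.~\eqref{eq:gauss}.

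Conversely, suppose $|m|\in J$. Then $m=\delta c-j$ for some $c$ and $j$, so modulo $\partial\Gamma$ we may assume $m=0$. By Eq.~\eqref{eq:rel}, $\mu\circ\sH$ vanishes on $\ker\delta$. Hence $\mu(\sH(c))=\sum_f\eta_f(\delta c_f)$ for some $\hat J$-valued function $\eta$ on the faces. This function jumps across only finitely many edges. After subtracting a constant it has finite support, and $\mu=\partial(0,0,\eta)$.

Finally let $a\in J^\perp$. The syndrome of $(\widetilde{a\gamma},0,0)$ has $m=a\,\delta\gamma$. By Proposition~\ref{prop:ribbon}(b), its value on $\sH(c)$ is $\lambda(a,\delta c_{f_0})$. So it is finite, is independent of the path, and has $|m|=a$. The operators $\widetilde{a\gamma}$ are strings for one syndrome of class $a$ in $D(B)$, so $T=\lambda(a,a)$.
\end{proof}

The next proposition supplies the subgroup $J$.

\begin{proposition}\label{prop:cover}
Let $\chi$ be a nondegenerate symmetric form on $G$, and let $H=H^\perp$. Let $\pi:B\to G$ be onto, and let $\psi$ be a bilinear form on $B$ with $\psi(x,x')+\psi(x',x)=\chi(\pi x,\pi x')$. Put
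\[
\iota_+x=(x,\psi(x,\cdot)),\qquad\iota_-x=(x,-\psi(\cdot,x)),\qquad J=\iota_-(\pi^{-1}H).
\]
Then $b(J,J)=0$, and $\iota_+$ induces an isomorphism $(G,\chi)\cong(J^\perp/J,b)$. Moreover $\lambda(\iota_\pm x,\iota_\pm x)=\pm\psi(x,x)$.
\end{proposition}

\begin{proof}
The last formula is immediate, and so are $b(\iota_\pm x,\iota_\pm x')=\pm\chi(\pi x,\pi x')$ and $b(\iota_+x,\iota_-x')=0$. Hence $b(J,J)=0$, and $\iota_+$ maps $B$ to $J^\perp/J$ with kernel contained in $\ker\pi$. Since $|J|=|B|/|H|$, we have $|J^\perp/J|=|H|^2=|G|$. The map is therefore onto, and its kernel equals $\ker\pi$.
\end{proof}

\vspace{1em}
\emph{On-site anyon permutations.} ---
When $J$ contains only bosons, the condensed model is already a Pauli model.

\begin{proof}[Proof of Theorem~\ref{thm:onsite}(b)]
Let $B$ be the free $\Z_{2|A|}$-module with basis $\{e_a\}_{a\in A}$, and let $\pi e_a=a$. Put $\psi(e_a,e_a)=\theta(a)$. For $a\ne a'$, let $\psi(e_a,e_{a'})$ be half the representative of $b(a,a')$ in $[0,1)$. Then $\psi(x,x)=\theta(\pi x)$.

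Apply Proposition~\ref{prop:cover} to $(A,b,L)$. Since $\theta|_L=0$, the form $\beta$ is alternating. By Proposition~\ref{prop:cond} and Appendix~\ref{app}, $(\Gamma,S_J)$ is a topological model with anyons $(A,\theta)$.

An isometry preserving $L$ permutes the basis of $B$ and preserves $\psi$ and $J$. It thus acts on $\Gamma$ site by site, preserves $\beta$ and $S_J$, and induces the given permutation of the anyons. Lift this action to a Clifford unitary at each site. The product of these unitaries takes $\Phi_0$ to $\Phi_\mu$ for some $\mu\in\hat S_J$. Extending $\mu$ to a character of $\Gamma$ shows that it is the syndrome of a possibly infinite Pauli operator. That operator is on-site, and correcting by it gives the required symmetry.
\end{proof}

\vspace{1em}
\emph{On-site EM duality.} ---
To obtain order exactly two with the optimal qudit dimensions, we allow fermions in $J$ and double the model.

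\begin{proposition}\label{prop:fourier}
If $\chi$ is metabolic and \eqref{eq:level} holds, there is a translation-invariant topological model with $dP=0$ and the anyons of $D(G)$, in which one Clifford gate of order two, applied at every site, induces $\rho_\chi$.
\end{proposition}

\begin{proof}
Let $g_1,\dots,g_r$ generate $G$. Take $B=\Z_d^r$ and $\pi e_i=g_i$. Put $\psi(e_i,e_j)=\chi(g_i,g_j)$ for $i<j$, and $\psi(e_i,e_j)=0$ for $i>j$. By \eqref{eq:level}, we can choose $\psi(e_i,e_i)\in\frac1d\Z/\Z$ with $2\psi(e_i,e_i)=\chi(g_i,g_i)$. Propositions~\ref{prop:cover} and~\ref{prop:cond} now give $(\Gamma,\beta,S_J)$ with $d\Gamma=0$ and $J^\perp/J\cong G$.

Place the Hilbert space $\mathbb{C}[\Gamma_v]$ at the site $v$, and define
\[
X(x)|n\rangle=|n+x\rangle,\qquad Z(z)|n\rangle=e^{2\pi i\beta(z,n)}|n\rangle,\qquad
\mathsf{F}|n\rangle=\frac1{\sqrt{|\Gamma_v|}}\sum_{n'}e^{2\pi i\beta(n,n')}|n'\rangle .
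\]
Because $\beta$ is skew-symmetric, $\beta(n,n')+\beta(n',n'')=\beta(n-n'',n')$. Therefore
\[
\mathsf{F}^2=1,\qquad\mathsf{F}X(x)\mathsf{F}=Z(x),\qquad\mathsf{F}Z(x)\mathsf{F}=X(x).
\]
The Pauli group is $P=\Gamma\oplus\Gamma$, with commutator form $\beta(z,x')+\beta(x,z')$. Take the stabilizers $X(s)$ and $Z(s)$, where $s$ runs over the generators of $S_J$. The Hamiltonian is invariant under $\bigotimes_v\mathsf{F}$.

By Proposition~\ref{prop:cond}, $S=S_J\oplus S_J$ satisfies $S^\perp=S$, and the anyon group is $G\oplus G$. Let $x_i$ and $z_i$ be the strings of that proposition for $a,a'\in J^\perp$, representing $g$ and $h$. Then
\[
\theta(g,h)=T(x+z)-T(x)-T(z)=b(a,a')=\chi(g,h),
\]
where $T$ is computed with $\beta$. The model is topological by Appendix~\ref{app}, and $\bigotimes_v\mathsf{F}$ exchanges $g$ and $h$.
\end{proof}

For example, let $G=\Z_4$. Take $B=\Z_8$ and $\psi(x,x')=xx'/8$. Then $J\cong\Z_4$ is generated by the fermion $e^2m^{-2}$, the one condensed in \cite{SWTC} to obtain the fermionic toric code. The doubled model is bosonic. It has four $8$-dimensional and two $4$-dimensional qudits per site, the anyons of the $\Z_4$ toric code, and an on-site Clifford EM duality of order two.

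\vspace{1em}
\emph{Groups of odd order.} ---
The remaining ingredient was obtained for the standard duality of $\Z_N$ in \cite{TLY}. We need it for every $\chi$. The proof uses the fact that $\Xi$ is invertible when $2$ is, as in Haah's invertible subalgebras \cite{HaahInv}.

\begin{proposition}\label{prop:odd}
If $|G|$ is odd, Kitaev's model $D(G)$ has a translation-invariant Clifford involution inducing $\rho_\chi$.
\end{proposition}

\begin{proof}
The subgroups $V_\pm=\{(g,\pm\chi(g,\cdot))\}$ give a $b$-orthogonal splitting of $A_G$, and $\rho_\chi=\pm1$ on $V_\pm$. On $V_-$ the form $\lambda$ is symmetric and nondegenerate.

By Proposition~\ref{prop:ribbon}(c), for each $p\in P$ there is a unique $c\in C^1(V_-)$ with $\omega(\tilde c,\tilde c')=\omega(p,\tilde c')$ for all $c'\in C^1(V_-)$. Put $\Pi p=\tilde c$. This is an $\omega$-orthogonal projection. It has bounded spread because $\Xi^{-1}$ has Laurent polynomial entries modulo $|G|$. So $U=1-2\Pi$ is an involution of bounded spread that preserves $\omega$.

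If $p\in S$, then $\Pi p=\tilde c$ commutes with $\widetilde{\delta y}$ for all $y\in C^0(V_-)$. By Proposition~\ref{prop:ribbon}(a) and Eq.~\eqref{eq:s}, this gives $\delta c=0$. Hence $US=S$.

For $a\in V_-$, the map $U$ negates the string $\widetilde{a\gamma}$. For $a\in V_+$, the operator $\Pi\,\widetilde{a\gamma}$ is finite by Proposition~\ref{prop:ribbon}(b). So $U$ induces $\rho_\chi$.

Finally, normalize the Pauli operators so that $W(p)W(p')=e^{2\pi i\,2^{-1}\omega(p,p')}W(p+p')$, with $2^{-1}$ taken modulo $|G|$. Then $W(p)\mapsto W(Up)$ is an automorphism whose square is the identity, and it preserves the stabilizer group $W(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:em}]
Since $\theta((1+\rho_\chi)(g,0))=\chi(g,g)$, condition \eqref{eq:level} is necessary by Proposition~\ref{prop:invol}(a). The condition on the Sylow $2$-subgroup $G_2$ is necessary by Propositions~\ref{prop:invol}(b) and~\ref{prop:meta}. Theorem~\ref{thm:onsite}(a) and Proposition~\ref{prop:meta} show that any on-site realization requires $\chi$ to be metabolic.

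Sufficiency in (b) is Proposition~\ref{prop:fourier}. For (a), split $G=G_2\oplus G_{\rm odd}$; the splitting is orthogonal for $\chi$. The form on $G_2$ is metabolic by Proposition~\ref{prop:meta}. Stack the model of Proposition~\ref{prop:fourier} for $G_2$ with the model of Proposition~\ref{prop:odd} for $G_{\rm odd}$.
\end{proof}

\section{Conclusion}

We have determined when the EM duality of an Abelian quantum double can be an internal $\Z_2$ Clifford symmetry, or an on-site symmetry, of a stabilizer model. Both answers are expressed through boundary condensates. An on-site symmetry must preserve a Lagrangian subgroup, while a Clifford involution must do so only at the prime $2$. In particular, the SET phases with $G=\Z_p$, whose boundaries were analysed in \cite{JKT}, have no stabilizer realization with on-site symmetry. For these phases the non-stabilizer models of \cite{HBFL,CGJQ} cannot be avoided.

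Some questions remain. The gates of Theorem~\ref{thm:onsite}(b) induce the required permutations, but we have not shown that they obey the group law exactly. It would be natural to extend Theorem~\ref{thm:em} to exact actions of other finite groups, including their symmetry fractionalization. The Hopf algebraic models proposed in \cite{JKT} lie outside the Pauli setting and are not treated here.

\appendix

\section{Translation-invariant models}
\label{app}

Let $S$ be generated by the translates of $n$ operators. Suppose that $S^\perp=S$ and that $A$ is finite. We verify (T1) and (T2) in the polynomial formalism of \cite{HaahMod}.

Let $R=\Z[\Z^2]$, and choose $d$ with $dP=0$. The condition $S^\perp=S$ says that the sequence of $R$-modules
\[
R^n\longrightarrow P\longrightarrow(R/d)^n
\]
is exact. Here the first map lists the generators, and the second records the commutators with their translates.

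Let $C$ be a cone, translated so that its apex is the origin. The ring $\Z[C\cap\Z^2]$ is Noetherian by Gordan's lemma. Complete it at the ideal of nonconstant monomials, and then invert the monomials. The result is the ring $R_C$ of series supported within a bounded distance of $C$, and it is flat over $R$. Tensoring with $R_C$ preserves exactness and turns $P$ into $P_C$. This is (T1).

Since $A$ is finite, some nonzero translation $t\in C\cap\Z^2$ acts trivially on it. A finite syndrome $\mu$ then satisfies $\mu-t\mu=\partial l$ for some $l\in P$. The operator $\sum_{m\ge0}t^ml$ lies in $P_C$ and has syndrome $\mu$. This is (T2).

\begin{thebibliography}{99}
\small
\bibitem{Kitaev} A.~Kitaev, \emph{Fault-tolerant quantum computation by anyons}, Ann. Phys. \textbf{303}, 2 (2003).
\bibitem{JKT} Z.~Jia, D.~Kaszlikowski and S.~Tan, \emph{Electric-magnetic duality and $\Z_2$ symmetry enriched Abelian lattice gauge theory}, arXiv:2201.12361.
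\bibitem{Bombin} H.~Bombin, \emph{Topological order with a twist: Ising anyons from an Abelian model}, Phys. Rev. Lett. \textbf{105}, 030403 (2010).
\bibitem{KK} A.~Kitaev and L.~Kong, \emph{Models for gapped boundaries and domain walls}, Commun. Math. Phys. \textbf{313}, 351 (2012).
\bibitem{HBFL} C.~Heinrich, F.~Burnell, L.~Fidkowski and M.~Levin, \emph{Symmetry enriched string-nets: Exactly solvable models for SET phases}, arXiv:1606.07816.
\bibitem{CGJQ} M.~Cheng, Z.-C.~Gu, S.~Jiang and Y.~Qi, \emph{Exactly solvable models for symmetry-enriched topological phases}, arXiv:1606.08482.
\bibitem{BCHKTZ} M.~Barkeshli, Y.-A.~Chen, S.-J.~Huang, R.~Kobayashi, N.~Tantivasadakarn and G.~Zhu, \emph{Codimension-2 defects and higher symmetries in (3+1)D topological phases}, SciPost Phys. \textbf{14}, 065 (2023).
\bibitem{SZJL} W.~Shirley, C.~Zhang, W.~Ji and M.~Levin, \emph{Anomaly-free symmetries with obstructions to gauging and onsiteability}, arXiv:2507.21267.
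\bibitem{TLE} Y.-T.~Tu, D.~M.~Long and D.~V.~Else, \emph{Anomalies of global symmetries on the lattice}, Phys. Rev. X \textbf{16} (2026).
\bibitem{Kobayashi} R.~Kobayashi, \emph{Exact $\Z_2$ electromagnetic duality of $\Z_2$ toric code is non-Clifford}, arXiv:2603.28230.
\bibitem{TLY} S.~Takahashi, Z.~Li and B.~Yoshida, \emph{A no-go theorem for order-two Clifford electric-magnetic duality}, arXiv:2610.02097.
\bibitem{Ellison} T.~D.~Ellison, Y.-A.~Chen, A.~Dua, W.~Shirley, N.~Tantivasadakarn and D.~J.~Williamson, \emph{Pauli stabilizer models of twisted quantum doubles}, arXiv:2112.11394.
\bibitem{RY2} B.~Ruba and B.~Yang, \emph{Witt groups and bulk-boundary correspondence for stabilizer states}, arXiv:2509.10418.
\bibitem{LW} M.~Levin and X.-G.~Wen, \emph{Fermions, strings, and gauge fields in lattice spin models}, Phys. Rev. B \textbf{67}, 245316 (2003).
\bibitem{Haah} J.~Haah, \emph{Classification of translation invariant topological Pauli stabilizer codes for prime dimensional qudits on two-dimensional lattices}, arXiv:1812.11193.
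\bibitem{RY1} B.~Ruba and B.~Yang, \emph{Homological invariants of Pauli stabilizer codes}, arXiv:2204.06023.
\bibitem{KS} A.~Kapustin and N.~Saulina, \emph{Topological boundary conditions in abelian Chern-Simons theory}, Nucl. Phys. B \textbf{845}, 393 (2011).
\bibitem{GNN} S.~Gelaki, D.~Naidu and D.~Nikshych, \emph{Centers of graded fusion categories}, Algebra Number Theory \textbf{3}, 959 (2009).
\bibitem{BFG} S.~Bravyi, D.~Fattal and D.~Gottesman, \emph{GHZ extraction yield for multipartite stabilizer states}, J. Math. Phys. \textbf{47}, 062106 (2006).
\bibitem{Chiral} T.~D.~Ellison, D.~Lee, Z.~Li, A.~Moharramipour, Y.~Panahi and B.~Yoshida, \emph{Many-body chirality of topological stabilizer states}, arXiv:2606.20472.
\bibitem{SWTC} M.~Sun, Z.~Wang, N.~Tantivasadakarn and Y.-A.~Chen, \emph{Majorana-Pauli stabilizer codes and duality webs of fermionic topological phases}, arXiv:2606.25048.
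\bibitem{BTL} S.~Bravyi, B.~M.~Terhal and B.~Leemhuis, \emph{Majorana fermion codes}, New J. Phys. \textbf{12}, 083039 (2010).
\bibitem{HaahInv} J.~Haah, \emph{Invertible subalgebras}, Commun. Math. Phys. \textbf{403}, 661 (2023).
\bibitem{HaahMod} J.~Haah, \emph{Commuting Pauli Hamiltonians as maps between free modules}, Commun. Math. Phys. \textbf{324}, 351 (2013).
\end{thebibliography}

\end{document}
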